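\documentclass[pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Level spacings of translation-invariant spin chains: Wigner--Dyson statistics and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random-matrix laws for level spacings are routinely observed in clean many-body systems but, to our knowledge, have not been proved for any of them. We construct a one-parameter family of translation-invariant nearest-neighbor spin chains whose lowest band, consisting of exponentially many levels, has exactly the spacing statistics of the Gaussian orthogonal ensemble in the thermodynamic limit, for almost every value of the parameter. There is no disorder and no ensemble average. Every other stationary reversible spacing law occurs in the same family, on a dense set of parameters. With rational couplings, the laws that occur are precisely the limit-computable ones, and no algorithm can tell Wigner--Dyson chains from Poisson chains. The same results hold for the entire spectrum of a staircase Floquet circuit.
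\end{abstract}

\maketitle

\textit{\textbf{Introduction.}}---According to Bohigas, Giannoni and Schmit~\cite{BGS}, the levels of a single, non-random, chaotic quantum system fluctuate like the eigenvalues of a large random matrix. In many-body physics this conjecture is also used in reverse: Wigner--Dyson statistics is read as a sign of chaos, and Poisson statistics as a sign of integrability~\cite{DKPR}.

The random-matrix side of the comparison is known in detail. Call a probability measure $\mu$ on sequences $(s_j)_{j\in\mathbb Z}$ of nonnegative numbers a {\it spacing law} if it is invariant under shifts and under the reversal $j\mapsto-j$, and if $\mu(s_0)=1$. The ${\rm Sine}_\beta$ process $\{x_j\}$ of unit density defines the spacing law $\mu_\beta$ through
\begin{equation}\label{palm}
 \mu_\beta(f)={\mathbb E}\sum_j\chi(x_j)\,f(s_j,\dots,s_{j+r-1}).
\end{equation}
Here $s_j=x_{j+1}-x_j$, and $\chi\ge0$ is any continuous function with compact support and unit integral. The Wigner--Dyson laws are $\mu_1,\mu_2,\mu_4$. We write $\mu_0$ for the Poisson law of independent exponential spacings.

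A spacing law determines all the usual ordered statistics. Among them are the autocovariances $\delta I_k=\mu(s_0s_k)-1$ and their Fourier series, the power spectrum, which has been proposed as a measure of chaoticity~\cite{Relano}. For $\mu_2$, Riser, Tian and Kanzieper~\cite{RTK} expressed the power spectrum through a fifth Painlev\'e transcendent and refined a conjecture of Dyson to
\begin{equation}\label{dyson}
 \delta I_k=-\frac1{2\pi^2k^2}-\frac{3\left[\log(2\pi k)+\gamma-\frac{11}6\right]}{2\pi^4k^4}+o(k^{-4}),
\end{equation}
where $\gamma$ is Euler's constant.

\textit{\textbf{From random matrices to a single Hamiltonian.}}---On the other side of the comparison stands a fixed system. By a {\it chain} we mean the sequence of operators
\begin{equation}\label{chain}
 H_L=c+\sum_{j=1}^{L-1}h_{j,j+1}\quad\text{on }(\mathbb C^d)^{\otimes L}.
\end{equation}
The two-site Hermitian matrix $h$ depends on neither $j$ nor $L$, and the integer $c$ only fixes the origin of energy.

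Let $E_1\le\dots\le E_{\mathcal N}$ be all the eigenvalues of $H_L$ in $(-2,2)$, counted with multiplicity. In our examples their density tends to the arcsine law, so we unfold them by
\begin{equation}
 \lambda_j=\frac{\mathcal N}{\pi}\arccos(-E_j/2),\qquad s_j=\lambda_{j+1}-\lambda_j .
\end{equation}
The chain {\it has level statistics} $\mu$ if $\mathcal N\to\infty$ and
\begin{equation}\label{stat}
 \lim_{L\to\infty}\ \operatorname*{average}_{j:\,E_j\in\Delta}\ f(s_j,\dots,s_{j+r-1})=\mu(f)
\end{equation}
for every open interval $\Delta\subset(-2,2)$, every $r$ and every bounded continuous $f$. Indices with $j+r>\mathcal N$ are omitted.

Exact results on random-matrix behavior of local many-body systems mostly concern the spectral form factor, averaged over disorder. It has been computed for Floquet circuits of large local dimension~\cite{CDC}, and at fixed time for dual-unitary circuits~\cite{BKP}. Closest to our work, Ippoliti~\cite{Ippoliti} obtained a provable ramp for a static local Hamiltonian by coupling a Floquet circuit to a Feynman--Kitaev clock. A ramp, however, does not determine the law of individual spacings.

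In the reverse direction, Crehan~\cite{Crehan} showed that integrable systems can have essentially arbitrary spectra when an entire function may be tuned. Pozsgay~\cite{Pozsgay} recently found Wigner--Dyson correlations in selected sectors of an integrable chain.

\textit{\textbf{Motivation.}}---This leaves three basic questions. Does any chain have Wigner--Dyson level statistics? Which other laws are compatible with locality and translation invariance? Can the law be read off from $h$? Each of them requires control of exponentially many, exponentially small spacings by a fixed finite set of couplings. In this Letter we answer all three.

\textit{\textbf{Main results and discussion.}}---The first result exhibits Wigner--Dyson statistics as the typical behavior within one family of chains.

\begin{theorem}\label{T1}
There are integers $d,c$ and symmetric integer matrices $h_0,h_1,h_2$ such that the chains with
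\begin{equation}\label{family}
 h=h_0+h_1\cos\varphi+h_2\sin\varphi
\end{equation}
have the following properties.

(a) For Lebesgue almost every $\varphi$, the level statistics is $\mu_1$.

(b) For every spacing law $\mu$, the level statistics is $\mu$ for a dense set of $\varphi$.
\end{theorem}

The second result concerns chains with a finite description. Let $f_1,f_2,\dots$ be an effective list of the functions
\begin{equation}\label{tests}
 \exp(-a_1s_1-\dots-a_rs_r),\qquad r\ge1,\quad a_i\in\mathbb Z_{\ge0}.
\end{equation}
They are the monomials in the bounded variables $e^{-s_j}$, so they suffice to test weak convergence to a spacing law. Call $\mu$ {\it limit computable} if some algorithm outputs rational numbers $q(i,M)$ such that $q(i,M)\to\mu(f_i)$ as $M\to\infty$, for every $i$. No rate of convergence is required.

\begin{theorem}\label{T2}
(a) A spacing law is the level statistics of a chain with a rational symmetric matrix $h$ if and only if it is limit computable. This includes $\mu_\beta$ for every rational $\beta\ge0$.

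(b) No algorithm decides whether a given chain with rational $h$ has level statistics $\mu_1$ or $\mu_0$, even when one of the two is guaranteed to hold.
\end{theorem}

We prove three complements along with the theorems.

(i) In all our chains $H_L\ge-2$, and there is no spectrum in $(2,3)$. Thus Eq.~(\ref{stat}) describes an isolated lowest band, and no symmetry sector has to be selected by hand. Given $\varepsilon>0$, the chains can be chosen so that $\mathcal N\ge d^{(1-\varepsilon)L}$ for large $L$.

(ii) If $\mu(s_0^3)<\infty$, the chains in Theorems~\ref{T1}(b) and~\ref{T2}(a) can be chosen so that Eq.~(\ref{stat}) also holds for $f=s_js_{j+k}$. This applies to every $\mu_\beta$.

(iii) There is a version for the {\it entire} spectrum of a Floquet system. Take a {\it head} and a row of $n$ identical {\it cells}, each made of a fixed number of qubits. A {\it sweep} applies the same gate to the head and to each cell in turn, from left to right or from right to left. A {\it staircase circuit} is the product of a finite list of sweeps and of gates on the head, the list being independent of $n$. Its level statistics is defined as in Eq.~(\ref{stat}), using all eigenphases scaled to unit mean spacing, with $\Delta$ any arc. Both theorems and complement~(ii) hold for staircase circuits with real orthogonal gates. The entries of the gates are integer combinations of $1,\cos\varphi,\sin\varphi$ in Theorem~\ref{T1}, and rational numbers in Theorem~\ref{T2}.

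In particular, there is a chain with rational couplings whose limiting autocovariances are exactly those studied in Ref.~\cite{RTK}, see Eq.~(\ref{dyson}). It is a real Hamiltonian with the statistics of the unitary class.

Locality also places no restriction on the shape of the power spectrum. Take $s_j=1+\cos(\omega j+\vartheta)$, with $\vartheta$ uniform and $\omega$ independent of it with any even density. This is a spacing law whose power spectrum is proportional to that density, and Theorem~\ref{T1}(b) applies to it.

The scope of these results should be kept in mind. The chains are engineered, $d$ is large, and the convergence is very slow. The band lies at the bottom of the spectrum, and the circuits in (iii) have depth proportional to $n$. We prove nothing about familiar models such as the Ising chain in a tilted field.

Both theorems rest on one construction. Let $M\ge2$ be a power of two. Order the basis $|b,x\rangle$ of $\mathbb R^{2M}$, with $b\in\{0,1\}$ and $0\le x<M$, by setting $e_{2x+b+1}=|b,x\rangle$. Let $J$ flip $b$, and let $G_i(\alpha)$ be the rotation by $\alpha$ in the plane $(e_i,e_{i+1})$. For $D\in{\rm SO}(2M)$, the matrix
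\begin{equation}\label{WD}
 W[D]=JD^{-1}JD
\end{equation}
has eigenvalues $e^{\pm i\theta_j}$ with $0\le\theta_1\le\dots\le\theta_M\le\pi$. Repeat these $2M$ eigenphases periodically, scale their mean spacing to one, and choose the starting level uniformly. This defines a spacing law $\nu[D]$.

A {\it program} is an algorithm which, given $M$, prints a word $D_M$ in the symbols $G_1(\varphi),\dots,G_{2M-1}(\varphi)$.

\begin{proposition}
From any program one can compute a family of chains~(\ref{family}) with symmetric integer $h_0,h_1,h_2$ that satisfies~(i), and a family of staircase circuits as in~(iii), with the following property. For every $\varphi$ such that $\nu[D_M]$ converges weakly to a spacing law $\mu$, both have level statistics $\mu$. If moreover $\nu[D_M](s_0^3)$ is bounded, Eq.~(\ref{stat}) also holds for $f=s_js_{j+k}$.
\end{proposition}

The proof is given at the end of the Letter. It uses Feynman's clock~\cite{Feynman} in a translation-invariant form~\cite{GI}, as do the undecidability theorems for the spectral gap~\cite{CPW} and for thermalization~\cite{SM}. The idea of storing information in the digits of a coupling also appears in Ref.~\cite{CPW}. Theorem~\ref{T2}(a) has an analog for limit measures of cellular automata~\cite{HS}.

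The new difficulty is that level statistics counts all states alike, whereas only an exponentially small fraction of them describes a properly initialized computation. We overcome it with a clock that passes through {\it every} content of the memory, in such a way that the effects of all the wrong contents cancel exactly.

\textit{\textbf{Derivation of the first result.}}---We begin with two facts about $\nu[D]$.

\begin{lemma}\label{L1}
(a) If $\|D_M-\tilde D_M\|\le M^{-2}$, then $\nu[D_M]$ and $\nu[\tilde D_M]$ have the same weak limits, and their third moments are bounded simultaneously.

(b) For every spacing law $\mu$ there are matrices $\tilde D_M=\prod_{x=0}^{M-1}G_{2x+1}(\alpha_{M,x})$ with $\nu[\tilde D_M]\to\mu$. If $\mu(s_0^3)<\infty$, the third moments converge as well.
\end{lemma}

\begin{proof}
(a) The two matrices~(\ref{WD}) differ by $O(M^{-3/2})$ in the Hilbert--Schmidt norm. By the Hoffman--Wielandt inequality~\cite{HW}, their eigenvalues can be matched to within that distance. Hence each $\theta_j$ changes by $O(M^{-3/2})$, and each scaled spacing by $O(M^{-1/2})$.

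(b) Form $s_1,\dots,s_{M-1}$ by concatenating independent samples from $\mu$ of length $\lceil\sqrt M\rceil$. The empirical mean of each $f_i$ converges in probability to $\mu(f_i)$. The same is true of $s_j$, and of $s_j^3$ when it is integrable, because the block averages are independent and uniformly integrable. Fix realizations along which all these means converge, and set
\[
 \alpha_{M,x}=\frac\pi2\,\frac{s_1+\dots+s_x}{s_1+\dots+s_{M-1}} .
\]
Since $J$ inverts each $G_{2x+1}$, we have $W[\tilde D_M]=\tilde D_M^2$, with eigenphases $\pm2\alpha_{M,x}$. Up to a common factor tending to one, its spacings are $s_1,\dots,s_{M-1},0,s_{M-1},\dots,s_1,0$. The claim follows because $\mu$ is reversible.
\end{proof}

\begin{lemma}\label{L2}
Let $D$ be Haar distributed on ${\rm SO}(2M)$, and let $f$ be one of the functions~(\ref{tests}). Then ${\mathbb E}\,\nu[D](f)\to\mu_1(f)$ and ${\rm var}\,\nu[D](f)=O(1/M)$.
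\end{lemma}

\begin{proof}
The matrix $W[D]$ belongs to the ensemble BD\,I of Ref.~\cite{Duenez}. We take two facts from that paper (see its Theorem~4 for the second). The angles have joint density proportional to $\prod_{i<j}|\cos\theta_i-\cos\theta_j|$. For each $\theta\in(0,\pi)$, the correlation functions of the points $M(\theta_j-\theta)/\pi$ converge to those of ${\rm Sine}_1$, so these points converge in law to ${\rm Sine}_1$.

Seen from a uniformly random point of the circle, the scaled eigenphases therefore form a stationary process of unit density that converges in law to ${\rm Sine}_1$. For this process, the right side of Eq.~(\ref{palm}) equals ${\mathbb E}\,\nu[D](f)$. The sum in Eq.~(\ref{palm}) is continuous at almost every limiting configuration, and it is bounded by $\sum_j\chi(x_j)$. This bound is uniformly integrable, since it converges in law and has mean one both before and after the limit. The first claim follows.

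For the variance, put $s_j=M(\theta_{j+1}-\theta_j)/\pi$ and
\[
 Z=\frac1M\sum_{j=1}^{M-r}f(s_j,\dots,s_{j+r-1}).
\]
Up to $O(1/M)$, $\nu[D](f)$ is the mean of $Z$ and of the same expression with the arguments of $f$ reversed.

On the convex set of ordered angles the density is $e^{-\Phi}$, where, up to a constant,
\[
 \Phi=-\sum_{i<j}\Big[\log\sin\frac{\theta_j-\theta_i}2+\log\sin\frac{\theta_j+\theta_i}2\Big].
\]
Every term is convex and $\Phi''$ is positive definite. Keeping only the differences of neighbors gives
\[
 v\cdot\Phi''v\ge\sum_j\frac{(v_{j+1}-v_j)^2}{(\theta_{j+1}-\theta_j)^2}.
\]
The Brascamp--Lieb inequality~\cite{BL} states that ${\rm var}\,Z\le{\mathbb E}\,\nabla Z\cdot(\Phi'')^{-1}\nabla Z$. Since $te^{-t}\le1$, we have $|s_j\,\partial Z/\partial s_j|\le r/M$, and so
\[
 {\rm var}\,Z\le{\mathbb E}\sum_j\Big(s_j\frac{\partial Z}{\partial s_j}\Big)^2\le\frac{r^2}M.\qedhere
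\]
\end{proof}

We now choose the program. It contains no information about random matrices and only multiplies rotations by rapidly growing multiples of $\varphi$.

Put $m=2M$ and $Q=m(m-1)/2$. By Hurwitz's parametrization~\cite{DF}, every element of ${\rm SO}(m)$ is a product $\Gamma(\alpha_1,\dots,\alpha_Q)$ of $Q$ rotations $G_i$, taken in a fixed order. Haar measure corresponds to independent angles, each either uniform on the circle or with density proportional to $\sin^p\alpha$ on $[0,\pi]$, where $p\le m-2$.

Each of these laws is at most $\pi m$ times the uniform law. Hence, for independent {\it uniform} angles, the law of $\Gamma$ is at least $(\pi m)^{-Q}\ge m^{-m^2}$ times Haar measure. A product of $R=m^{m^2+1}$ independent such matrices is then within
\begin{equation}\label{TV}
 (1-m^{-m^2})^R\le e^{-m}
\end{equation}
of Haar measure in total variation.

Split the positive integers into consecutive groups, one for each $M=2,4,8,\dots$, of size $RQ$. For $i$ in the group of $M$, put $B_i=7RQM^2$. Define $n_1=1$ and $n_{i+1}=B_in_i$. Let $D_M$ be the product of $R$ copies of $\Gamma$ whose successive angles are $n_i\varphi$, with $i$ running over the group of $M$. This is a program, because $G_j(n_i\varphi)=G_j(\varphi)^{n_i}$. The family in Theorem~\ref{T1} is the one that the Proposition assigns to it.

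Expand $\varphi=2\pi\sum_ic_i/n_{i+1}$ with integer digits $0\le c_i<B_i$. Then
\begin{equation}\label{digits}
 n_i\varphi\in\frac{2\pi}{B_i}\,[c_i,c_i+1]\pmod{2\pi}.
\end{equation}
Moving all the angles of $D_M$ within these intervals changes $D_M$ by at most $2\pi RQ/B_i<M^{-2}$ in norm.

For part (a), let $\varphi$ be uniform on $[0,2\pi)$, so that its digits are independent and uniform. Replace each $n_i\varphi$ by an independently chosen uniform point of the interval~(\ref{digits}). The new angles are independent and uniform on the circle, so the resulting matrix $\tilde D_M$ is within $e^{-2M}$ of Haar measure by Eq.~(\ref{TV}).

By Lemma~\ref{L2} and Chebyshev's inequality, any fixed deviation of $\nu[\tilde D_M](f_i)$ from $\mu_1(f_i)$ has probability $O(1/M)$. This is summable over powers of two. The Borel--Cantelli lemma and Lemma~\ref{L1}(a) give $\nu[D_M]\to\mu_1$ for almost every $\varphi$, and the Proposition applies.

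For part (b), take $\tilde D_M$ from Lemma~\ref{L1}(b). Write it as a product of $R$ copies of $\Gamma$, all but the first having zero angles. For $M\ge M_0$, choose the digits so that the intervals~(\ref{digits}) contain these angles. Then $\nu[D_M]\to\mu$, with bounded third moments if $\mu(s_0^3)<\infty$. Since $M_0$ and the earlier digits are arbitrary, such $\varphi$ are dense. This proves Theorem~\ref{T1}.

\textit{\textbf{Derivation of the second result.}}---If $h$ is rational, the eigenvalues of $H_L$ are algebraic numbers. One can decide which of them lie in $(-2,2)$, and compute the average of $f_i$ in Eq.~(\ref{stat}) to within $1/L$. The level statistics is therefore limit computable. The same argument applies to rational circuits.

Conversely, let $q(i,M)\to\mu(f_i)$. Fix $\varphi$ by $\cos\varphi=3/5$ and $\sin\varphi=4/5$, so that the matrix~(\ref{family}) is rational. The ratio $\varphi/\pi$ is irrational, because $2\cos\varphi$ is not an algebraic integer.

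Given $M$, find by search an integer $n_*$ such that $0,\varphi,\dots,n_*\varphi$ are $M^{-2}$-dense on the circle. Consider the finitely many words $D=\prod_xG_{2x+1}(\varphi)^{n_x}$ with $0\le n_x\le n_*$. The program prints a word $D_M$ among them that minimizes, to within $1/M$, the computable quantity
\begin{equation}\label{cost}
 \sum_{i\le M}2^{-i}\min\big\{1,\,|\nu[D](f_i)-q(i,M)|\big\}.
\end{equation}
By Lemma~\ref{L1}, some sequence of these words satisfies $\nu[D]\to\mu$. So the minimum tends to zero, and $\nu[D_M]\to\mu$. The Proposition now supplies the chain and the circuit.

If $\mu(s_0^3)<\infty$, fix an integer $C>\mu(s_0^3)$ and add $\max\{0,\nu[D](s_0^3)-C\}$ to Eq.~(\ref{cost}). The minimum still tends to zero, because the perturbation in Lemma~\ref{L1}(a) moves each spacing by $o(1)$. The third moments therefore stay bounded, which gives complement~(ii).

Next let $\beta>0$ be rational. The scaled circular $\beta$-ensemble of size $M$ converges in law to ${\rm Sine}_\beta$~\cite{KS}. As in the proof of Lemma~\ref{L2}, its averages of $f_i$ tend to $\mu_\beta(f_i)$. They are computable finite-dimensional integrals, so $\mu_\beta$ is limit computable. The joint density of the spacings in this ensemble is log-concave. Hence each spacing has a log-concave law with mean one, and its third moment is at most $6$. This bound passes to $\mu_\beta$. For $\mu_0$ both statements are immediate.

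Finally, let $q_1$ and $q_0$ be algorithms for $\mu_1$ and $\mu_0$. Given a Turing machine, define $q(i,M)=q_0(i,M)$ if it halts within $M$ steps, and $q(i,M)=q_1(i,M)$ otherwise. The construction above computes from this machine a rational chain. Its level statistics is $\mu_0$ if the machine halts and $\mu_1$ if it does not. An algorithm telling the two apart would solve the halting problem. This proves Theorem~\ref{T2}.

\textit{\textbf{Description of the construction.}}---We prove the Proposition in six steps.

{\it Step 1: Operations that need no blank memory.} A {\it track} consists of the qubits that occupy the same position in all $n$ cells. A {\it register} is a set of tracks and head qubits. We read it as an integer modulo a power of two, with cell $1$ holding the least significant digit and the head the most significant one. A {\it tape} is a track together with one head qubit. A predicate is {\it regular} if a finite automaton decides it by reading some tracks from left to right. Its set of accepting states may depend on some head qubits.

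Call an operation {\it admissible} if it is a finite product of involutions $E$, each of which has the property that $E\otimes1$ is a staircase circuit. The identity here acts on additional, {\it borrowed} qubits, whose state is arbitrary. Permutations of the basis states of the head are admissible. So is the rotation of a head qubit by $\varphi$, which is a product of two reflections. The next lemma adapts standard techniques of reversible arithmetic~\cite{Barenco,Adder}.

\begin{lemma}\label{L3}
The following operations and their inverses are admissible.

(a) An admissible operation applied only when a regular predicate of other qubits holds.

(b) The increment $v\mapsto v+1$ of a register.

(c) The cyclic rotation of a tape by one place, accompanied by the opposite rotation of a second tape.

In (b), the number of borrowed tracks equals the number of tracks of $v$. The number of all other borrowed tracks and head qubits, and the number of sweeps, do not depend on how many tracks the registers have.
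\end{lemma}

\begin{proof}
(a) Let $p\in\{0,1\}$ be the predicate. Represent the states of its automaton by the unit vectors of $\mathbb F_2^s$, and the transition on the symbol $a$ by a matrix $A(a)$. Borrow $\zeta\in\mathbb F_2^s$ and a bit $z$ in the head, and $u\in\mathbb F_2^s$ in each cell. Sweep to the right with the permutation
\[
 (\zeta,u)\mapsto(u+A(a)\zeta,\ \zeta).
\]
The head now holds $A(a_n)\cdots A(a_1)\zeta$, plus a term independent of $\zeta$. Add its accepting coordinates to $z$, and undo the sweep. Then add the initial state of the automaton to $\zeta$, repeat the procedure, and restore $\zeta$. By linearity, the net effect is $z\mapsto z+p$.

For an involution $E$, the operation $E^z$ is obtained by controlling all its gates on $z$. Applying $E^z$, $z\mapsto z+p$, $E^z$, $z\mapsto z+p$ in turn gives the involution $E^p$. Products are treated factor by factor.

(b) Borrow an $n$-digit number $u$ in the same base as $v$, and a head bit $\zeta$. The sum $\zeta+u_i+v_i$ produces a carry for exactly half of the triples $(\zeta,u_i,v_i)$, as one sees by complementing all bits. So there is a permutation $g$ of these triples whose first output is the carry.

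Sweep to the right with $g$, and add the final carry to the head digit of $v$. Then sweep to the left with $g^{-1}$ followed by $v_i\mapsto v_i+u_i+\zeta$. The result is $v\mapsto v+u+\zeta$, with $u$ and $\zeta$ restored.

Perform this addition with $\zeta$ flipped, and then its inverse with the original $\zeta$. This gives $v\mapsto v+1-2\zeta$. Conjugating by the complement $v\mapsto-1-v$, controlled on $\zeta$, gives $v\mapsto v+1$. The increment is thus the product of the involutions $v\mapsto-v$ and $v\mapsto-1-v$, both of which are staircase circuits.

(c) A sweep of swaps performs the rotation $S_v$ of a tape $v$. If $\Sigma$ exchanges the tapes $u$ and $v$, then $S_vS_u^{-1}=(S_v\Sigma S_v^{-1})\Sigma$ is a product of two involutions.
\end{proof}

{\it Step 2: Executing a word.} The {\it data} consist of a head qubit $b$ and a register $x\in\mathbb Z_N$. For $i=0,1$, let $I_i$ increment $x$ if $b=i$. Let $\Theta$ rotate $b$ by $\varphi$ if $x=0$, and let $J$ flip $b$. The six {\it letters} $I_0^{\pm1},I_1^{\pm1},\Theta^{\pm1}$ are admissible.

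Identify $\mathbb C^{2M}$ with the span of the states with $0\le x<M$, and extend each $G_i(\varphi)$ by the identity. Then $G_{2x+1}(\varphi)$ is the conjugate of $\Theta$ by $I_0^xI_1^x$, and $G_{2x+2}(\varphi)$ is the conjugate of $\Theta^{-1}$ by $I_0^{x+1}I_1^x$. Hence
\begin{equation}
 w_M=I_0^MD_M
\end{equation}
is a computable word in the letters.

Consider a Turing machine with several circular tapes of $n+1$ cells, initially blank. Some of its states are labeled by letters, and it {\it emits} the label on entering such a state. The machine marks a cell of its first tape and travels once around that tape. Meanwhile, at half speed, it uses the other tapes to compute and print $\#w_2\#w_4\#w_8\cdots$. At this speed it never notices that they are circular.

On meeting the mark again, the machine moves back to the last complete word and emits its letters from right to left. After that it idles in an unlabeled state. For large $n$ this takes at most $2n$ steps. The emitted word is $w=w_M$, where $M=M(n)\to\infty$. Also $M\le n$, so $M$ divides $N$.

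We make the machine reversible by recording its history~\cite{Bennett}. The head holds a bit string $\sigma$, listing the state and the scanned symbols, and the scanned symbol $\eta$ of a history tape. Let $\delta(\sigma)$ list the new state and the symbols to be written, and let the new state specify the moves. One step consists of the head permutation
\[
 (\sigma,\eta)\mapsto(\eta\oplus\delta(\sigma),\ \sigma),
\]
the prescribed rotations of the working tapes, and a rotation of the history tape. Larger alphabets occupy several binary tapes, and every rotation is paired with that of a dummy tape.

Let $F$ consist of two such steps, recorded on two different history tapes. Let $\hat F$ be the same operation, with the label of the new state applied to the data after each step. Both are admissible by Lemma~\ref{L3}.

Collect all the qubits of the machine into one register $y\in\mathbb Z_Y$, with $y=0$ the initial configuration. Then $F$ permutes the values of $y$, and for every data vector $\psi$
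\begin{equation}\label{run}
 \hat F^{\,n}\big(|y\rangle\otimes\psi\big)=|F^ny\rangle\otimes w(y)\psi,
\end{equation}
where $w(y)$ is some word. In the run from $y=0$ the scanned history symbol is always blank, so $w(0)=w$. We shall need no information about the other $w(y)$.

{\it Step 3: The clock.} Add a register $\tau=t+2^ns$, made of one track $t$ and two head qubits $s$. Put $P=2^{n+1}$, so that $\tau\in\mathbb Z_{2P}$. Let $V$ perform three operations in order.

(1) If exactly one bit of $t$ equals one, apply $\hat F$, $F^{-1}$, $F$ or $\hat F^{-1}$, according as $s=0,1,2$ or $3$.

(2) If $\tau=2P-1$, increment $y$.

(3) Increment $\tau$.

The condition in (1) is regular and holds for exactly $n$ values of $t$. By Eq.~(\ref{run}),
\begin{align}
 V^P\big(|0,y\rangle\otimes\psi\big)&=|P,y\rangle\otimes w(y)\psi,\nonumber\\
 V^P\big(|P,y\rangle\otimes\psi\big)&=|0,y+1\rangle\otimes w(y)^{-1}\psi.\label{clock}
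\end{align}
So the pair $(\tau,y)$ runs through all its $T=2PY$ values in a single cycle. Label these values by the time $j\in\mathbb Z_T$ elapsed since $(0,0)$. Between $j=0$ and $j=P$ the data are multiplied by $w$. Between $j=P$ and $j=T$ they are multiplied by $w^{-1}$, because all the words $w(y)$ with $y\ne0$ cancel.

Add a last head qubit $e$, and let $X$ flip it. Let $C$ exchange $e$ and $b$ if $j\in\{0,P\}$. This condition is regular, since it says that $y=0$, $t=0$ and $s$ is even.

It remains to supply the borrowed qubits without adding new ones. Pad $x$ and $y$ so that each has $\kappa$ tracks, with $\kappa$ large, and sufficiently many head qubits. The padding is part of these registers and is counted by their increments.

The controlled letters act on the data and read only $\tau$ and the state of the machine. They borrow from the rest of $y$. No other factor of $V$ or $C$ involves $x$, so all of these borrow from $x$. Hence $V$ and $C$ are staircase circuits on the qubits already listed, and $V$ does not use $e$. The number of sweeps and the size of the head do not depend on $\kappa$.

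{\it Step 4: The Floquet circuit.} Let $\Lambda$ apply $V$ if $e=1$. Define the staircase circuits
\begin{equation}\label{U}
 \mathcal V=C\Lambda,\qquad U=\mathcal V^{-1}X\mathcal V\,X .
\end{equation}
Each of their gates is a permutation or a controlled reflection of one qubit. Its entries are integer combinations of $1,\cos\varphi,\sin\varphi$.

We have $\Lambda U\Lambda^{-1}=R_0R_1$, where $R_0=CXC$ and
\[
 R_1=\Lambda X\Lambda^{-1}=|1\rangle\langle0|\otimes V+|0\rangle\langle1|\otimes V^{-1}.
\]
The operator $R_0$ acts as $J$ for $j\in\{0,P\}$, and as $X$ otherwise. Therefore $R_0R_1$ moves the clock forward when $e=0$ and backward when $e=1$. On reaching $j=0$ or $j=P$, it reverses direction and applies $J$.

The pairs $(e,j)$ thus form two cycles, of lengths $2P$ and $2(T-P)$. By Eq.~(\ref{clock}), one turn around either cycle, starting at $j=0$, multiplies the data by
\begin{equation}\label{hol}
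 Jw^{-1}Jw=(JD_M^{-1}J)\,S\,D_M,\qquad S=I_1^{-M}I_0^M .
\end{equation}

We use the following elementary fact twice. Suppose a unitary operator permutes $a$ orthogonal subspaces cyclically. Then its eigenvalues on their sum are all the $a$-th roots of the eigenvalues of its $a$-th power on one of them, with multiplicity.

The operator~(\ref{hol}) is conjugate to $(D_MJD_M^{-1}J)S$. Put $K=N/M$. The subspaces $S^i\mathbb C^{2M}$, $0\le i<K$, are orthogonal and span the data space. The factor in parentheses acts only on $\mathbb C^{2M}$, where it is conjugate to $W[D_M]$. Consequently, with multiplicities,
\begin{align}
 {\rm spec}\,U={}&\{z:\ z^{2(T-P)K}\in{\rm spec}\,W[D_M]\}\nonumber\\
 &\sqcup\{z:\ z^{2PK}\in{\rm spec}\,W[D_M]\}.\label{specU}
\end{align}

{\it Step 5: The Hamiltonian.} By inserting identities, write $\mathcal V$ as an odd number $p$ of sweeps with gates $g_1,\dots,g_p$. Odd sweeps go right and even sweeps go left. Sweep $i<p$ is followed by one head gate $g_i'$.

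Each site of the chain has the following basis states. There are two end markers $\vdash$ and $\dashv$. There are two copies $\triangleleft a$ and $\triangleright a$ of each basis state $a$ of a cell. There are $p$ copies $\bullet_iq$, $1\le i\le p$, of each basis state $q$ of the head. Put $L=n+3$. A configuration is {\it legal} if its symbols read
\[
 \vdash\ \triangleleft\cdots\triangleleft\ \bullet\ \triangleright\cdots\triangleright\ \dashv,
\]
where either run of cells may be empty.

Define a two-site operator $\mathsf t$ by the transitions
\begin{align*}
 \bullet_i\ \triangleright&\ \to\ \triangleleft\ \bullet_i, & \bullet_i\dashv&\ \to\ \bullet_{i+1}\dashv && (i\text{ odd}),\\
 \triangleleft\ \bullet_i&\ \to\ \bullet_i\ \triangleright, & \vdash\bullet_i&\ \to\ \vdash\bullet_{i+1} && (i\text{ even}).
\end{align*}
Those on the left apply $g_i$ to $(q,a)$. Those on the right are present for $i<p$ and apply $g_i'$ to $q$. On all other pairs $\mathsf t=0$.

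Let $\mathsf x$ apply $X$ to $q$ on the pairs $\vdash\bullet_1$ and $\bullet_p\dashv$, and vanish elsewhere. The operator $\mathsf t$ is a partial isometry. Its initial space, its range and the support of $\mathsf x$ are mutually orthogonal. So $\mathsf k=\mathsf t+\mathsf t^{\rm T}+\mathsf x$ has norm one, and it is supported on pairs that contain a head.

Let $\Pi$ project onto the pairs of neighboring symbols that never occur in legal configurations. Let $\mathsf u$ equal $-1$ on $\vdash$, $+1$ on $\dashv$, and $0$ otherwise. We set
\begin{equation}\label{h}
 h=\mathsf k+7\,(\Pi+\mathsf u\otimes1-1\otimes\mathsf u),\qquad c=14 .
\end{equation}
This has the form~(\ref{family}) and is computable from the program.

The terms containing $\mathsf u$ telescope, so $H_L=\sum_j\mathsf k_{j,j+1}+7\mathcal P$ with
\[
 \mathcal P=2+\mathsf u_1-\mathsf u_L+\sum_j\Pi_{j,j+1}.
\]
The operator $\mathcal P$ is diagonal, takes nonnegative integer values, and vanishes exactly on the legal configurations. These span an invariant subspace of $H_L$.

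There is a forbidden pair between any two heads, so the number of heads is at most $1+\mathcal P$. Each head belongs to at most two bonds. Hence $H_L\ge7\mathcal P-2(1+\mathcal P)$, which gives $H_L\ge3$ on the complement of the legal subspace.

In the legal subspace, the sweep index and the position of the head form a path with $\ell=p(n+1)$ vertices. The gates along this path multiply to $\mathcal V$. Undo at each vertex the gates that precede it. The eigenvalue equation then becomes
\begin{gather*}
 \psi_{j-1}+\psi_{j+1}=E\psi_j\qquad(0\le j<\ell),\\
 \psi_{-1}=X\psi_0,\qquad\psi_\ell=\mathcal V^{-1}X\mathcal V\,\psi_{\ell-1},
\end{gather*}
where each $\psi_j$ is a state of the head and the cells. This operator has norm at most $2$.

For $E=2\cos\xi$ with $0<\xi<\pi$, the general solution of the recurrence is
\[
 \psi_j=e^{i\xi(j+1/2)}u+e^{-i\xi(j+1/2)}v .
\]
The left boundary condition reads $(e^{i\xi}-X)(v-Xu)=0$, that is, $v=Xu$. In the same way, the right one reads $e^{i\ell\xi}u=e^{-i\ell\xi}\,\mathcal V^{-1}X\mathcal Vv$. Together they say that $Uu=e^{2i\ell\xi}u$. Thus
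\begin{equation}\label{specH}
 \dim\ker(H_L-2\cos\xi)=\dim\ker(U-e^{2i\ell\xi}).
\end{equation}

{\it Step 6: The spacings.} By Eqs.~(\ref{specU}) and~(\ref{specH}), the eigenphases of $U$ are the union of two periodic sequences. So are the levels of $H_L$ in the variable $\xi$, which is an affine function of the unfolded energy. Each sequence is a rescaled periodic repetition of the eigenphases of $W[D_{M(n)}]$. The number of its periods in any fixed interval tends to infinity. The density of the second sequence relative to the first is $P/(T-P)=1/(2Y-1)\to0$.

The first sequence alone has the spacing law $\nu[D_{M(n)}]$, up to negligible boundary effects and a scale factor tending to one. Each point of the second sequence affects $O(r)$ of the tuples in Eq.~(\ref{stat}). Hence $\nu[D_M]\to\mu$ implies Eq.~(\ref{stat}), both for the chain and for the circuit.

Inserting points only subdivides gaps. So if $\nu[D_M](s_0^3)$ is bounded, the empirical third moments are bounded too. The products $s_js_{j+k}$ are then uniformly integrable, and their averages converge.

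Finally, a cell has $2\kappa+1$ tracks, so $\mathcal N\ge2^{(2\kappa+1)n}$ for large $n$. On the other hand, $d=2^{2\kappa+2}+O(1)$ as $\kappa\to\infty$. For $\kappa$ large enough we obtain $\mathcal N\ge d^{(1-\varepsilon)L}$. This completes the proof of the Proposition.

\end{document}
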